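\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Vv}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Andrews--Gordon identities for minimal models]
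{Andrews--Gordon identities for the minimal models $W_r(p,kp\pm1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A19, 05E05, 11P84, 17B65, 33D15, 81R10}

\begin{abstract}
Warnaar's $\mathrm{A}_2$ Andrews--Gordon identities give manifestly positive
multisums for characters of the minimal models $W_3(3,3k\pm1)$.
We extend them to the models $W_r(p,kp\pm1)$ for all $r\geq2$, $p\geq r$ and
$k\geq2$, keeping every $q$-shifted factorial and $q$-binomial coefficient in
base $q$.
As a consequence we obtain $\mathrm{A}_{r-1}$ identities of
Rogers--Ramanujan type for all moduli $m(kmr\pm1)$.
The proof rests on a positive evaluation of Hall--Littlewood functions under
the specialisation $e_n\mapsto q^{k\binom{n}{2}}/(q)_n$, which we find by
counting lattices over a local field.

\smallskip
\noindent\textbf{Keywords:} Hall--Littlewood functions, Kostka polynomials,
minimal models, Rogers--Ramanujan identities.
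\end{abstract}

\maketitle

\section{Introduction}

The first Rogers--Ramanujan identity
\[
\sum_{n=0}^{\infty}\frac{q^{n^2}}{(q)_n}
=\prod_{n=0}^{\infty}\frac{1}{(1-q^{5n+1})(1-q^{5n+4})}
\]
is the case $k=2$ of the Andrews--Gordon identity \cite{Andrews74}
\begin{equation}\label{Eq_AG}
\sum_{n_1,\dots,n_{k-1}}
\frac{q^{n_1^2+\dots+n_{k-1}^2}}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-2}-n_{k-1}}(q)_{n_{k-1}}}
=\frac{(q^{2k+1};q^{2k+1})_{\infty}}{(q)_{\infty}}\,\theta(q^k;q^{2k+1}).
\end{equation}
We write $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$, $(q)_n:=(q;q)_n$ and
$\theta(a;q):=(a;q)_{\infty}(q/a;q)_{\infty}$.
Summation variables run over the integers, with the conventions that
$1/(q)_n=0$ for $n<0$ and that the $q$-binomial coefficient
$\qbin{n}{m}=(q)_n/\big((q)_m(q)_{n-m}\big)$ is zero unless $0\leq m\leq n$.

The series \eqref{Eq_AG} is a character of a Virasoro minimal model, the
case $r=2$ of the minimal models $W_r(p,p')$, where $p,p'\geq r$ are coprime.
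To describe their characters, let $(\cdot|\cdot)$ and $\|\cdot\|$ be the
standard inner product and norm on $\Z^r$, and put
$\abs{y}:=y_1+\dots+y_r$, $Q:=\{\beta\in\Z^r:\abs{\beta}=0\}$ and
$\rho:=(r-1,\dots,1,0)$.
Let $\mathcal{D}$ be the set of weakly decreasing elements of $\Z^r$, and let
$\mathcal{D}_p:=\{\la\in\mathcal{D}:\la_1-\la_r\leq p-r\}$.
For $\la\in\mathcal{D}_p$, $w\in S_r$ and $\beta\in Q$ we abbreviate
\begin{equation}\label{Eq_yDelta}
y:=w(\la+\rho)-\rho+p\beta,\qquad
\Delta:=\tfrac{p}{2}\|\beta\|^2+\big(\beta\,|\,w(\la+\rho)\big).
\end{equation}
The normalised character labelled by $\la\in\mathcal{D}_p$ and
$\nu\in\mathcal{D}_{p'}$ is then (see e.g., \cite{FW16})
\begin{equation}\label{Eq_chi}
\chi^{r;p,p'}_{\la,\nu}(q):=\frac{1}{(q)_{\infty}^{r-1}}
\sum_{w\in S_r}\sum_{\beta\in Q}\sgn(w)\,q^{p'\Delta-(y-\la|\nu+\rho)}.
\end{equation}
For the smallest value $p=r$, the $\mathrm{A}_{r-1}^{(1)}$ Macdonald identity
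turns this into the product
\begin{equation}\label{Eq_product}
\chi^{r;r,p'}_{0,\nu}(q)=
\frac{(q^{p'};q^{p'})_{\infty}^{r-1}}{(q)_{\infty}^{r-1}}
\prod_{1\leq i<j\leq r}\theta\big(q^{\nu_i-\nu_j+j-i};q^{p'}\big).
\end{equation}

Starting from the $\mathrm{A}_2$ Bailey lemma of Andrews, Schilling and
Warnaar \cite{ASW99}, Warnaar \cite[Theorem 1.1]{W23} found the rank-$3$
counterparts of \eqref{Eq_AG}. With $A(n,m):=n^2-nm+m^2$ he proved that
\begin{equation}\label{Eq_W}
\chi^{3;3,3k+1}_{0,(k-1)\rho}(q)=
\sum_{\substack{n_1,\dots,n_{k-1}\\ m_1,\dots,m_{k-1}}}
\frac{q^{\sum_{i=1}^{k-1}A(n_i,m_i)}}{(q)_{n_1}}\qbin{2n_{k-1}}{m_{k-1}}
\prod_{i=1}^{k-2}\qbin{n_i}{n_{i+1}}\qbin{n_i-n_{i+1}+m_{i+1}}{m_i},
\end{equation}
together with a companion for the modulus $3k-1$.
Much has happened since.
Other weights $\nu$ were treated by Kanade and Russell \cite{KR23} and by
Warnaar \cite{W25}, and the conjectures of \cite{W23} giving two-variable
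generating functions for cylindric partitions of rank $3$ were proved by
Chern, Nguyen, Tran and Wakhare \cite{CNTW}.
For arbitrary rank, Huang, Jiang and Oblomkov \cite{HJO} conjectured a
positive multisum for one character of each model $W_r(r,p')$.
Lau and Ono \cite{LO} reduced the case $r=3$ to Warnaar's theorem, and Huang,
Lau and Ono \cite{HLO} proved the whole conjecture using the rational shuffle
theorem.

All of this concerns $p=r$.
For $r=2$ it is known that \eqref{Eq_AG} is only the first of many such
identities: the Bailey chain carries the unitary models $(p,p+1)$ to the
models $(p,kp\pm1)$ \cite{FQ97}, and there are positive multisums for every
$(p,p')$ \cite{BMS98,Welsh05}.
For $p>r\geq3$ the principal known family is the unitary series $p'=p+1$
\cite{HKKOTY99,SS01}.
The difficulty lies in staying in base $q$.
Indeed, \eqref{Eq_chi} is \eqref{Eq_product} times a specialised character of
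$\mathrm{A}_{r-1}^{(1)}$, so that formulas for the latter lead to multisums
in base $q^{p'}$. These reduce to neither \eqref{Eq_AG} nor \eqref{Eq_W}.

In this paper we remove the restriction $p=r$ from the Andrews--Gordon
identities for $p'\equiv\pm1\pmod{p}$, in every rank.
To state the result for rank $3$, fix $p\geq3$ and let
\begin{equation}\label{Eq_K3}
K_{n,m}(q):=\sum\,\prod_{i=1}^{p-3}q^{A(s_{i-1}-s_i,\,t_{i-1}-t_i)}
\prod_{i=1}^{p-4}\qbin{s_{i-1}+s_{i+1}-t_i}{2s_i-t_i}
\qbin{t_{i-1}+t_{i+1}-s_i}{2t_i-s_i},
\end{equation}
summed over all $(s_i,t_i)_{0\leq i\leq p-3}$ with $(s_0,t_0)=(n,m)$ and
$(s_{p-3},t_{p-3})=(0,0)$.
Thus $K_{n,m}(q)=\delta_{n,0}\delta_{m,0}$ for $p=3$, and
$K_{n,m}(q)=q^{A(n,m)}$ for $p=4$.

\begin{theorem}[Andrews--Gordon identities for $W_3(p,kp\pm1)$]\label{Thm_A2}
For integers $p\geq3$ and $k\geq2$,
\begin{multline}\label{Eq_A2plus}
\chi^{3;p,kp+1}_{0,(k-1)\rho}(q)=
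\sum_{\substack{n_1,\dots,n_k\\ m_1,\dots,m_k}}
\frac{q^{\sum_{i=1}^kA(n_i,m_i)}\,K_{n_k,m_k}(q)}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}(q)_{2n_k-m_k}(q)_{2m_k-n_k}}\\
\times\qbin{2n_{k-1}-m_k}{m_{k-1}-m_k}
\prod_{i=1}^{k-2}\qbin{n_i-n_{i+1}+m_{i+1}-m_k}{m_i-m_k}
\end{multline}
and, with $m_{k-1}:=2n_{k-1}$,
\begin{multline}\label{Eq_A2minus}
\chi^{3;p,kp-1}_{0,(k-1)\rho}(q)=
\sum_{\substack{n_1,\dots,n_k\\ m_1,\dots,m_{k-2},m_k}}
\frac{q^{n_{k-1}(n_{k-1}-n_k+m_k)+2n_k^2-3n_km_k+2m_k^2}\,K_{n_k,m_k}(1/q)}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}(q)_{2n_k-m_k}(q)_{2m_k-n_k}}\\
\times\prod_{i=1}^{k-2}q^{A(n_i,m_i)}
\qbin{n_i-n_{i+1}+m_{i+1}-m_k}{m_i-m_k}.
\end{multline}
\end{theorem}

Inverting $q$ changes a $q$-binomial coefficient only by a power of $q$, so
both sums are manifestly positive and in base $q$.
For $p=3$ we have $n_k=m_k=0$, and the two identities become, term by term,
those of \cite[Theorem 1.1]{W23}.
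For $p=4$ and $p=6$ the theorem covers every non-unitary model $W_3(p,p')$
with $p'>p$. The first of these is $W_3(4,7)$, where
\[
\chi^{3;4,7}_{0,\rho}(q)=\sum_{n,u,v}
\frac{q^{n(n+u-v)+(u-v)^2}}{(q)_{n-v}(q)_{2u-v}(q)_{2v-u}}
=1+2q+3q^2+6q^3+10q^4+16q^5+\cdots.
\]

Section~\ref{Sec_Main} contains the statements for arbitrary $r$ and $\la$,
a family of sum--product identities which follows from them, and the
underlying evaluation of Hall--Littlewood functions.
Section~\ref{Sec_Lattices} supplies two results on counting lattices, and the
theorems are proved in Section~\ref{Sec_Proofs}.
In Section~\ref{Sec_Open} we describe what is still missing for general $p'$.

\section{Main results}\label{Sec_Main}

\subsection{Level-restricted Kostka polynomials}

Let $P_{\mu}(q)$ be the Hall--Littlewood symmetric function and $e_n$ the
elementary symmetric function, in the notation of \cite{Macdonald95}, and let
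$n(\mu):=\sum_j\binom{\mu'_j}{2}$ and
$b_{\mu}(q):=\prod_j(q)_{\mu'_j-\mu'_{j+1}}$.
The supernomials $S_{\eta}(y;q)$ of \cite{HKKOTY99,SW99} are defined by
\begin{equation}\label{Eq_S}
e_{y_1}\cdots e_{y_r}=\sum_{\mu:\,\mu_1\leq r}S_{\mu'}(y;q)P_{\mu}(q).
\end{equation}
By the Pieri rule \cite[III, (3.2)]{Macdonald95}, $S_{\eta}(y;q)$ does not
change if $(1^r)$ is added to both $\eta$ and $y$.
It is therefore defined for all $\eta\in\mathcal{D}$ and $y\in\Z^r$.
For $\la\in\mathcal{D}_p$, and with the abbreviations \eqref{Eq_yDelta}, put
\begin{equation}\label{Eq_K}
K^{(p)}_{\la\eta}(q):=\sum_{w\in S_r}\sum_{\beta\in Q}
\sgn(w)\,q^{\Delta}S_{\eta}(y;q).
\end{equation}
We need two known facts.
First, by the bosonic formula of Schilling and Shimozono \cite{SS00},
\eqref{Eq_K} is a Kostka polynomial restricted to level $p-r$, that is, a
generating function of level-restricted paths. In particular it has
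nonnegative coefficients.
Second, by their fermionic formula \cite{SS01}, for $\eta\in\mathcal{D}\cap Q$,
\begin{equation}\label{Eq_Kferm}
K^{(p)}_{0\eta}(q)=\sum\,\prod_{i=1}^{p-r}
q^{\frac12\|\eta^{(i-1)}-\eta^{(i)}\|^2}
\prod_{i=1}^{p-r-1}\prod_{a=1}^{r-1}
\qbin{\eta^{(i)}_a-\eta^{(i)}_{a+1}+m^{(i)}_a}{m^{(i)}_a}.
\end{equation}
Here the sum is over $\eta^{(0)},\dots,\eta^{(p-r)}\in Q$ with
$\eta^{(0)}=\eta$ and $\eta^{(p-r)}=0$, and
$m^{(i)}_a:=\sum_{j\leq a}\big(\eta^{(i-1)}_j-2\eta^{(i)}_j+\eta^{(i+1)}_j\big)$.
For $r=3$ and $\eta=(m,n-m,-n)$ this is \eqref{Eq_K3}.
In the degenerate case $p=r$ it says that $K^{(r)}_{0\eta}=\delta_{\eta,0}$,
which by the Macdonald identity is the orthogonality to $1$ of the
$q$-Whittaker polynomial $\sum_yS_{\eta}(y;q)x^y$.

\subsection{The identities for arbitrary rank}

From now on $r\geq2$, $k\geq2$, $\ep\in\{1,-1\}$ and
\[
\kappa:=k-1,\qquad d:=\kappa r+\ep,\qquad
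\Gamma:=\mathbb{N}_0r+\mathbb{N}_0d,\qquad G:=\mathbb{N}_0\setminus\Gamma.
\]
The set $G$ has $(r-1)(d-1)/2$ elements, all at most $(r-1)d-r$.
For $\eta\in\Z^r$, an \emph{$\eta$-sequence} is an integer sequence
$c=(c_n)_{n\geq-r}$ such that
\[
c_n=0\ \text{ for $n\in\Gamma$},\qquad
c_n=\eta_j\ \text{ for $-r\leq n<0$ and $n\equiv(j-1)d\pmod r$}.
\]
The free entries are thus those indexed by $G$. Define the quadratic forms
\begin{align*}
F(c)&:=\sum_{n\geq0}(c_{n-r}-c_n)(c_n+c_{n+1}+\dots+c_{n+d-1}),\\
E(c)&:=\frac{\kappa}{2}\abs{\eta}^2+\frac12\|\eta\|^2
-\delta_{\ep,-1}\sum_{j=1}^{r-1}\eta_j\eta_{j+1}-F(c).
\end{align*}

\begin{theorem}[Andrews--Gordon identities for $W_r(p,kp\pm1)$]\label{Thm_main}
For $p\geq r$ and $\la\in\mathcal{D}_p$,
\begin{multline}\label{Eq_main}
\chi^{r;p,kp+\ep}_{\la,(k-1)\rho}(q)=
\sum_{\substack{\eta\in\mathcal{D}\\ \abs{\eta}=\abs{\la}}}\sum_c
\frac{q^{E(c)-\frac{k}{2}\|\la\|^2}K^{(p)}_{\la\eta}(q^{\ep})}
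{(q)_{\eta_1-\eta_2}\cdots(q)_{\eta_{r-1}-\eta_r}}\\
\times\prod_{\substack{n\in G\\ n+d\in\Gamma}}\frac{1}{(q)_{c_{n-r}-c_n}}
\prod_{\substack{n\in G\\ n+d\in G}}\qbin{c_{n-r}-c_{n+d}}{c_{n-r}-c_n},
\end{multline}
where $c$ runs over all $\eta$-sequences.
\end{theorem}

Every term on the right has nonnegative coefficients.
For $\la=0$, equation \eqref{Eq_Kferm} makes it an explicit multisum.
For $p=r$ and $\la=0$ only $\eta=0$ survives, and after $c\mapsto-c$ we
obtain the identity of \cite{HJO,HLO} for the pair $(r,d)$, which is thereby
proved without the shuffle theorem.

The product form of the Andrews--Gordon identities persists whenever $r$
divides $p$. If $p=mr$ and $\la+\rho=m\rho$, then $\Delta$ and $y-\la$ are
$m$ times their values for $(p,\la)=(r,0)$, so that \eqref{Eq_product}
applies to the sum in \eqref{Eq_chi} with $q\mapsto q^m$.

\begin{corollary}
Let $m\geq1$, $p=mr$, $p'=kmr+\ep$ and $\la=(m-1)\rho$.
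Then the right-hand side of \eqref{Eq_main} equals
\[
\frac{(q^{mp'};q^{mp'})_{\infty}^{r-1}}{(q)_{\infty}^{r-1}}
\prod_{1\leq i<j\leq r}\theta\big(q^{mk(j-i)};q^{mp'}\big).
\]
\end{corollary}

Theorem~\ref{Thm_main} is the large-$M$ limit of an identity between rational
functions. For $n\in G$, let $M_n:=M$ if $n+d\in\Gamma$ and $M_n:=0$
otherwise.

\begin{theorem}[Bounded form]\label{Thm_bounded}
For $p\geq r$, $\la\in\mathcal{D}_p$ and $M\in\mathbb{N}_0$,
\begin{multline*}
\sum_{w\in S_r}\sum_{\beta\in Q}\sgn(w)
\frac{q^{(kp+\ep)\Delta-k(y-\la|\rho)}}{(q)_{M+y_1}\cdots(q)_{M+y_r}}\\
=\sum_{\substack{\eta\in\mathcal{D}\\ \abs{\eta}=\abs{\la}}}\sum_c
\frac{q^{E(c)-\frac{k}{2}\|\la\|^2}K^{(p)}_{\la\eta}(q^{\ep})}
{(q)_{\eta_1-\eta_2}\cdots(q)_{\eta_{r-1}-\eta_r}(q)_{M+\eta_r}}
\prod_{n\in G}\qbin{M_n+c_{n-r}-c_{n+d}}{c_{n-r}-c_n}.
\end{multline*}
\end{theorem}

\subsection{A specialisation of Hall--Littlewood functions}

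For any integer $j$, let $\varphi_j$ be the $\mathbb{Q}(q)$-algebra
homomorphism from symmetric functions to $\mathbb{Q}(q)$ given by
\[
\varphi_j(e_n):=\frac{q^{j\binom{n}{2}}}{(q)_n}.
\]
The map $\varphi_1$ is the principal specialisation, for which
$\varphi_1(P_{\mu}(q))=q^{n(\mu)}/b_{\mu}(q)$.
The following extension of this formula takes the place of the Bailey chain.

\begin{theorem}\label{Thm_HL}
For a partition $\mu$ with $\mu_1\leq r$,
\begin{equation}\label{Eq_HL}
\varphi_k\big(P_{\mu}(q^{\ep})\big)=\frac{q^{-k\abs{\mu}/2}}{b_{\mu}(q)}
\sum_cq^{E(c)}\prod_{n\in G}\qbin{c_{n-r}-c_{n+d}}{c_{n-r}-c_n},
\end{equation}
where $c$ runs over all $\mu'$-sequences.
\end{theorem}

\section{Preliminaries on lattices}\label{Sec_Lattices}

Throughout this section $\F$ is a finite field, $q:=1/\abs{\F}$,
$\Oo:=\F[[x]]$, $\Kk:=\F((x))$, and $\ell$ is a positive integer.
A lattice in a finite-dimensional $\Kk$-vector space is a free
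$\Oo$-submodule of full rank.
A pair $(L,J)$, consisting of a lattice and an endomorphism of it, has
\emph{type} $\mu$ if $J$ acts nilpotently on $L/xL$ with Jordan type $\mu$.
We study the set
\[
\Vv(L,J):=\big\{\text{lattices }\La:\
x^{\ell}J\La\subseteq\La\text{ and }\Oo[J]\La=L\big\}.
\]

The decomposition into affine spaces in the first proposition is of the kind
used by Goresky, Kottwitz and MacPherson \cite{GKM06}, and for rectangular
$\mu$ the resulting sum is essentially that of \cite{HJO}.
The second proposition is an elementary form of parabolic descent.
Our use of it is modelled on the homogeneity of Shalika germs for
$\mathrm{GL}_N$, in the form developed by Waldspurger \cite{Waldspurger89}
and by Kivinen and Tsai \cite{KT}. Hall algebras are also applied to lattice
counts in \cite{Oblomkov}.
The proofs below do not depend on these papers.

Let $r\geq\mu_1$ and $\eta=\mu'$.
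By an \emph{array} we mean a family of integers $c_{a,j}$
($a\in\Z$, $1\leq j\leq r$) with $c_{a,j}=\eta_j$ for $a<0$ and $c_{a,j}=0$
for $a\geq(j-1)\ell$.
The pairs $(a,j)$ are ordered lexicographically, and we put
\begin{equation}\label{Eq_gh}
c_{a,r+1}:=0,\qquad g_{a,j}:=c_{a-1,j}-c_{a,j},\qquad
h_{a,j}:=c_{a,j}-c_{a+\ell,j+1}.
\end{equation}

\begin{proposition}\label{Prop_count}
If $(L,J)$ has type $\mu$, then the cardinality of $\Vv(L,J)$ is
\[
Z_{\mu}:=\sum_c\prod_{a\geq0}\prod_{j=1}^r
q^{-g_{a,j}\sum_{(a,j)\leq(a',j')\leq(a+\ell,j)}c_{a',j'}}
\qbin{g_{a,j}+h_{a,j}}{g_{a,j}},
\]
summed over all arrays. In particular, it depends on $(L,J)$ only
through~$\mu$.
\end{proposition}

\begin{proof}
Lift a Jordan basis of $L/xL$ to a basis $v_{i,j}$ ($1\leq j\leq\mu_i$) of
$L$, and define $J_0v_{i,j}:=v_{i,j+1}$, where $v_{i,\mu_i+1}:=0$.
Let $V_j$ be the $\F$-span of $v_{1,j},v_{2,j},\dots$, so that
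$\dim V_j=\eta_j$ and $J_0V_j=V_{j+1}$.
Assign to $x^aV_j$ the degree $2ra+j$.
Then $L$ consists of the vectors of $\Kk L$ whose components all have
positive degree.
Since $(J-J_0)L\subseteq xL$, the map $Y:=x^{\ell}J$ is the sum of
$Y_0:=x^{\ell}J_0$, which is homogeneous of degree $D:=2r\ell+1$, and terms of
higher degree.

For a lattice $\La\subseteq L$, let $\La_0=\prod_{a,j}x^aU_{a,j}$ be its
initial lattice, generated by the lowest-degree components of the elements of
$\La$. Here $U_{a,j}\subseteq V_j$, and $U_{a,j}=0$ for $a<0$.
The submodule $xL+JL$ consists of the vectors of $L$ without a component of
degree $1$. By Nakayama's lemma, $\Oo[J]\La=L$ is therefore equivalent to
$U_{0,1}=V_1$.
Also, $Y\La\subseteq\La$ implies $Y_0\La_0\subseteq\La_0$.
Hence the initial lattice of an element of $\Vv(L,J)$ satisfies
\begin{equation}\label{Eq_U}
U_{0,1}=V_1,\qquad
U_{a-1,j}\subseteq U_{a,j}\subseteq V_j\cap J_0^{-1}(U_{a+\ell,j+1}),
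\end{equation}
where $U_{a,r+1}:=0$.
These conditions force $U_{a,j}=V_j$ for $a\geq(j-1)\ell$, so that the
numbers $c_{a,j}:=\dim V_j/U_{a,j}$ form an array.
Given the array, choose the $U_{a,j}$ for $j=r,r-1,\dots,1$ in turn, and for
each $j$ in order of increasing $a$.
The upper bound in \eqref{Eq_U} has codimension $c_{a+\ell,j+1}$ in $V_j$ and
contains the lower bound. The number of $\La_0$ with array $c$ is thus
\begin{equation}\label{Eq_graded}
\prod_{a\geq0}\prod_{j=1}^rq^{-g_{a,j}h_{a,j}}\qbin{g_{a,j}+h_{a,j}}{g_{a,j}}.
\end{equation}

Now fix such a $\La_0$, and let $H_m$ be the degree-$m$ part of the finite
set $\Hom_{\Oo}(\La_0,L/\La_0)$. We claim that
\[
\partial:H_m\to H_{m+D},\qquad\phi\mapsto Y_0\phi-\phi Y_0,
\]
is surjective for $m\geq1$.
Lift a given element of $H_{m+D}$ to a homogeneous $\Kk$-linear endomorphism
$\psi$ of $\Kk L$.
Then $x^{-\ell}\psi$ has degree $m+1$ and so preserves $L$.
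Because $L=J_0L\oplus\Oo V_1$, we can define an endomorphism $\phi$ of $L$ of
degree $m$ by solving
\[
J_0\phi(v_{i,j})\equiv\phi(v_{i,j+1})+x^{-\ell}\psi(v_{i,j})\pmod{\Oo V_1}
\]
for $j=\mu_i,\dots,1$.
Then $Y_0\phi-\phi Y_0-\psi$ maps $L$ into $\Oo V_1\subseteq\La_0$, and the
claim follows.

Choose a homogeneous basis $u_1,u_2,\dots$ of $\La_0$ and a graded
$\F$-linear complement $C$ of $\La_0$ in $L$.
A lattice has initial lattice $\La_0$ if and only if it has a basis
$u_i+u'_i$ in which $u'_i\in C$ involves only degrees above $\deg u_i$, and
this reduced basis is unique.
Such lattices are therefore the lattices $(1+\phi)\La_0$, where
$\phi=\phi_1+\phi_2+\cdots$ is the $\Kk$-linear map $u_i\mapsto u'_i$ and its
component $\phi_m$ of degree $m$ runs through a copy of $H_m$.
The lattice is $Y$-stable if and only if, for every $m\geq1$, the component
of degree $m+D$ of $(1+\phi)^{-1}Y(1+\phi)$ vanishes in $H_{m+D}$.
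This component is $\partial\phi_m$ plus a function of
$\phi_1,\dots,\phi_{m-1}$.
Solving for $\phi_1,\phi_2,\dots$ successively, we find
\[
\prod_{m\geq1}\frac{\abs{H_m}}{\abs{H_{m+D}}}=\prod_{m=1}^D\abs{H_m}
=\prod_{a\geq0}\prod_{j=1}^r
q^{-g_{a,j}\sum_{(a,j)<(a',j')\leq(a+\ell,j+1)}c_{a',j'}}
\]
solutions, since exactly $g_{a,j}$ of the $u_i$ lie in $x^aV_j$.
Multiplying by \eqref{Eq_graded} and summing over $c$ gives $Z_{\mu}$.
\end{proof}

Next let $L_1:=\F[[\pi]]$ with $\pi^n=x$, and let $J_1$ be multiplication by
$\pi$, so that $(L_1,J_1)$ has type $(n)$.
Let $(L_2,J_2)$ have type $\tau$, and put $L:=L_1\oplus L_2$ and
\[
J_U:=\begin{pmatrix}J_1&U\\0&J_2\end{pmatrix}
\quad\text{for }U\in\mathcal{H}:=\Hom_{\Kk}(\Kk L_2,\Kk L_1).
\]
We equip $\mathcal{H}$ with the Haar measure for which $\Hom(L_2,L_1)$ has
volume $1$.

\begin{proposition}\label{Prop_average}
We have
\[
\int_{\Hom(L_2,L_1)}\abs{\Vv(L,J_U)}\,\mathrm{d}U
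=q^{-\ell n\abs{\tau}}Z_{(n)}Z_{\tau}.
\]
\end{proposition}

\begin{proof}
We may integrate over all of $\mathcal{H}$, because $\Oo[J_U]\La=L$ is
impossible unless $J_U$ preserves $L$.
For $\phi\in\mathcal{H}$ put
$u_{\phi}:=\left(\begin{smallmatrix}1&\phi\\0&1\end{smallmatrix}\right)$.
Every lattice in $\Kk L$ has the form $\La=u_{\phi}(\La_1\oplus\La_2)$, where
the lattices $\La_i\subset\Kk L_i$ are unique and $\phi$ is unique modulo
$\Hom(\La_2,\La_1)$.
We have $u_{\phi}^{-1}J_Uu_{\phi}=J_W$ with $W=U+J_1\phi-\phi J_2$.
Hence $\La\in\Vv(L,J_U)$ if and only if each $\La_i$ is
$x^{\ell}J_i$-stable, $W\in x^{-\ell}\Hom(\La_2,\La_1)$, and $u_{\phi}S=L$,
where
\[
S:=\Oo[J_W](\La_1\oplus\La_2).
\]
By the Cayley--Hamilton theorem $S$ is a lattice.
Its projection to $\Kk L_2$ is $\Oo[J_2]\La_2$, and its intersection with
$\Kk L_1$ is $\pi^mL_1$ for a unique integer $m=m(\La_1,\La_2,W)$.
The set of $\phi$ with $u_{\phi}S=L$ is a coset of $\Hom(L_2,L_1)$ if
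$\Oo[J_2]\La_2=L_2$ and $m=0$, and is empty otherwise.
Write the sum over the classes of $\phi$ as an integral, change variables
from $(U,\phi)$ to $(W,\phi)$, and integrate over $\phi$.
The integral in the proposition becomes
\[
\sum_{\La_2\in\Vv(L_2,J_2)}\ \sum_{\La_1}
\frac{\vol\{W\in x^{-\ell}\Hom(\La_2,\La_1):m(\La_1,\La_2,W)=0\}}
{\vol\Hom(\La_2,\La_1)},
\]
where $\La_1$ runs over the $x^{\ell}J_1$-stable lattices.
Each of these is uniquely of the form $\pi^j\La_1'$ with $j\in\Z$ and
$\La'_1\in\Vv(L_1,J_1)$, and
$m(\pi^j\La'_1,\La_2,\pi^jW)=m(\La'_1,\La_2,W)+j$.
Multiplication by $\pi^j$ preserves ratios of volumes, so the sum over $j$
removes the condition on $m$.
Each of the $Z_{(n)}Z_{\tau}$ pairs $(\La'_1,\La_2)$ thus contributes
$q^{-\ell n\abs{\tau}}$.
\end{proof}

\section{Proofs of the main results}\label{Sec_Proofs}

In the first two subsections $\eta:=\mu'$ and $N:=\abs{\mu}$.
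Since $\|\eta\|^2=2n(\mu)+N$, the exponent in \eqref{Eq_HL} is
\begin{equation}\label{Eq_exponent}
E(c)-\frac{kN}{2}=n(\mu)+\kappa\binom{N}{2}
-\delta_{\ep,-1}\sum_{j=1}^{r-1}\eta_j\eta_{j+1}-F(c).
\end{equation}
In a nonzero term of \eqref{Eq_HL} we have $c_n\geq c_{n+d}$ for $n\in G$, so
that all $c_n$ are nonnegative.
The product may therefore be extended over all $n\geq0$, the new factors
being $1$.

\subsection{Proof of Theorem~\ref{Thm_HL} for $\ep=1$}

Both sides are rational functions of $q$, so we may take $q=1/\abs{\F}$.
We apply Section~\ref{Sec_Lattices} with $\ell=\kappa$.
By \cite[II, (1.6) and III, (3.4)]{Macdonald95}, the centraliser in
$\mathrm{GL}_N(\F)$ of a nilpotent matrix of type $\mu$ has order
$a_{\mu}=q^{-N-2n(\mu)}b_{\mu}(q)$, and the structure constants of the basis
$q^{n(\mu)}P_{\mu}(q)$ are the Hall numbers $\mathsf{g}^{\mu}_{\alpha\tau}$.
Count in two ways the pairs formed by a nilpotent matrix of type $\mu$ and an
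invariant subspace of type $\alpha$ and cotype $\tau$.
This shows that a block upper triangular matrix over $\F$, with fixed
nilpotent diagonal blocks of types $\alpha,\tau$ and a uniformly random
corner block, has type $\mu$ with probability
$\mathsf{g}^{\mu}_{\alpha\tau}a_{\alpha}a_{\tau}/a_{\mu}$.
In terms of $R_{\mu}:=a_{\mu}q^{n(\mu)}P_{\mu}(q)$, the case $\alpha=(n)$
reads
\[
R_{(n)}R_{\tau}=\int_{\Hom(L_2,L_1)}R_{\mathrm{type}(L,J_U)}\,\mathrm{d}U.
\]
Define a linear functional $f$ on symmetric functions by
$f(R_{\mu}):=q^{\kappa\binom{N}{2}-N}Z_{\mu}$ for all $\mu$, that is,
\begin{equation}\label{Eq_f}
f\big(P_{\mu}(q)\big)=
\frac{q^{n(\mu)+\kappa\binom{N}{2}}}{b_{\mu}(q)}\,Z_{\mu}.
\end{equation}
Propositions~\ref{Prop_count} and \ref{Prop_average} give
$f(R_{(n)}R_{\tau})=f(R_{(n)})f(R_{\tau})$.
The one-row functions generate the algebra of symmetric functions over
$\mathbb{Q}$, because in terms of the power sums $\mathsf{p}_n$,
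\[
1+(1-q)\sum_{n\geq1}P_{(n)}(q)z^n
=\exp\Big(\sum_{n\geq1}(1-q^n)\mathsf{p}_nz^n/n\Big).
\]
Hence $f$ is a homomorphism.
For type $(1^N)$ the only element of $\Vv(L,J)$ is $L$, so
$f(e_N)=q^{k\binom{N}{2}}/(q)_N$ and $f=\varphi_k$.

Finally set $c_n:=c_{a,j}$ for $n=ar+j-1$.
Then $c_{n-r}=c_{a-1,j}$ and $c_{n+d}=c_{a+\kappa,j+1}$ for $n\geq0$, and
$n\in\Gamma$ if and only if $a\geq(j-1)\kappa$.
Arrays thus correspond to $\eta$-sequences, and the power of $q$ in $Z_{\mu}$
is $q^{-F(c)}$.
By \eqref{Eq_exponent}, equation \eqref{Eq_f} is \eqref{Eq_HL}. \qed

\subsection{Proof of Theorem~\ref{Thm_HL} for $\ep=-1$}

We write the case just proved in terms of the $\ell$th power of a matrix,
continue it to $\ell=-k$ in the manner of a combinatorial reciprocity
theorem, and then invert $q$.

For $g,h\in\Z^r$ let
\[
\gamma(g,h):=q^{\sum_{i<j}h_ig_j}\prod_{j=1}^r\qbin{g_j+h_j}{g_j},
\]
which vanishes unless $g,h\in\mathbb{N}_0^r$.
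The definition and the $q$-Chu--Vandermonde sum give
\begin{subequations}
\begin{gather}
\gamma(g,g'+h)\gamma(g',h)=\gamma(g,g')\gamma(g+g',h),\qquad
\sum_{\substack{g+g'=v\\ \abs{g'}=m}}\gamma(g,g')=\qbin{\abs{v}}{m},
\label{Eq_gamma1}\\
\gamma(g,h)\big|_{q\mapsto1/q}=q^{-\abs{g}\abs{h}}\gamma(h,g),
\label{Eq_gamma2}
\end{gather}
\end{subequations}
where $v\in\mathbb{N}_0^r$.
Also, if $(C_a)_{a\in\Z}$ is an integer sequence decreasing weakly from $N$
to $0$ and $\ell\geq1$, then
\begin{equation}\label{Eq_pairs}
\sum_{a\in\Z}(C_{a-1}-C_a)(C_a+\dots+C_{a+\ell-1})
+\sum_{a\in\Z}\binom{C_a-C_{a+\ell}}{2}=\ell\binom{N}{2}.
\end{equation}
To see this, place $C_{a-1}-C_a$ points at each $a$. Two points at distance
$m$ contribute $\min\{m,\ell\}$ to the first sum and $\max\{\ell-m,0\}$ to
the second.

\subsubsection{The transfer matrix}
For an array $c$, let $C_a:=\sum_jc_{a,j}$ and let $g_a,h_a\in\Z^r$ be given
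by \eqref{Eq_gh}.
The inner sum in the exponent of Proposition~\ref{Prop_count} equals
$C_a+\dots+C_{a+\ell-1}-\sum_{i<j}h_{a,i}$.
By \eqref{Eq_f} and \eqref{Eq_pairs} we have, for all $\ell\geq1$,
\begin{equation}\label{Eq_X}
X_{\ell}:=q^{-n(\mu)}b_{\mu}(q)\,\varphi_{\ell+1}\big(P_{\mu}(q)\big)
=\sum_cq^{\sum_{a\in\Z}\binom{C_a-C_{a+\ell}}{2}}\prod_{a\geq0}\gamma(g_a,h_a).
\end{equation}

Let $\mathcal{S}$ be the finite set of integer triangles
$t=(t_{s,j})_{1\leq s<j\leq r}$ such that
$t_{s+1,j+1}\leq t_{s,j}\leq\eta_j$, where entries outside the triangle are
$0$.
Write $t_s:=(t_{s,1},\dots,t_{s,r})$ and
$t_s^+:=(t_{s,2},\dots,t_{s,r},0)$.
Define $\sigma:\mathcal{S}\to\mathcal{S}$ by $(\sigma t)_{1,j}:=\eta_j$ for
$j\geq2$ and $(\sigma t)_{s,j}:=t_{s-1,j}$ for $2\leq s<j$.
We introduce matrices indexed by $\mathcal{S}$.
Let $\mathsf{D}$ be diagonal, with
\[
\mathsf{D}(t,t):=q^{\binom{N-\abs{t_1}}{2}
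+\sum_{s=1}^{r-1}\binom{\abs{t_s}-\abs{t_{s+1}}}{2}}.
\]
Let $\mathsf{B}_s(t,t'):=\gamma(t_s-t'_s,t'_s-t^+_{s+1})$ if $t$ and $t'$
agree outside row $s$, and $\mathsf{B}_s(t,t'):=0$ otherwise.
Put $\mathsf{T}:=\mathsf{B}_{r-1}\cdots\mathsf{B}_1\mathsf{D}$.

Cut an array into triangles $t^{(0)},\dots,t^{(\ell)}$ by setting
$t^{(i)}_{s,j}:=c_{(s-1)\ell+i-1,j}$ for $s<j$, so that
$t^{(0)}=\sigma t^{(\ell)}$.
If $a=(s-1)\ell+i-1$ with $1\leq i\leq\ell$, then $c_{a,j}=h_{a,j}=0$ for
$j\leq s$, and these components do not affect $\gamma(g_a,h_a)$.
The summand of \eqref{Eq_X} is therefore
$\prod_{i=1}^{\ell}\mathsf{T}(t^{(i-1)},t^{(i)})$, and
\begin{equation}\label{Eq_trace}
X_{\ell}=\sum_{t\in\mathcal{S}}\mathsf{T}^{\ell}(\sigma t,t).
\end{equation}

By \eqref{Eq_gamma1} and
\begin{equation}\label{Eq_qbt}
\sum_m(-1)^mq^{\binom{m}{2}}\qbin{n}{m}=\delta_{n,0},
\end{equation}
the matrix $\mathsf{B}_s$ has an inverse, with entries
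$(-1)^{\abs{g}}q^{\binom{\abs{g}}{2}}\mathsf{B}_s(t,t')$ where $g=t_s-t'_s$.
It follows that
\begin{equation}\label{Eq_Tinv}
\mathsf{T}^{-1}(t,t')=\mathsf{D}(t,t)^{-1}\prod_{s=1}^{r-1}
(-1)^{\abs{g^s}}q^{\binom{\abs{g^s}}{2}}\gamma(g^s,h^s),
\end{equation}
where $g^s:=t_s-t'_s$ and $h^s:=t'_s-t^+_{s+1}$.
Any triangle $t'$ for which all $g^s$ and $h^s$ are nonnegative lies in
$\mathcal{S}$.

The definition of $X_{\ell}$ makes sense for all $\ell\in\Z$.
Expanding $P_{\mu}(q)$ in elementary symmetric functions shows that it is a
finite linear combination of geometric sequences in $\ell$.
As $\mathsf{T}$ is invertible, the two sides of \eqref{Eq_trace} satisfy a
common linear recurrence with constant coefficients which can be run in both
directions.
Hence \eqref{Eq_trace} holds for all $\ell\in\Z$.

\subsubsection{Removing the signs}
For $\ell=-k$ we obtain
\[
X_{-k}=\sum_{t^{(1)},\dots,t^{(k)}\in\mathcal{S}}\
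\prod_{i=1}^k\mathsf{T}^{-1}\big(t^{(i-1)},t^{(i)}\big),
\qquad t^{(0)}:=\sigma t^{(k)}.
\]
The entry $t^{(k)}_{s,s+1}$ does not occur in $\sigma t^{(k)}$.
It occurs only in the factor $i=k$, and there only in the $s$th term of
\eqref{Eq_Tinv}.
In that term put $m:=g^s_{s+1}$, $m':=\abs{g^s}-m$ and
$n:=m+h^s_{s+1}=t^{(k-1)}_{s,s+1}-t^{(k-1)}_{s+1,s+2}$.
The part depending on $m$ is
\[
(-1)^mq^{\binom{m+m'}{2}+(n-m)m'}\qbin{n}{m}
=q^{\binom{m'}{2}+nm'}(-1)^mq^{\binom{m}{2}}\qbin{n}{m}.
\]
By \eqref{Eq_qbt}, the sum over $t^{(k)}_{s,s+1}$ vanishes unless $n=0$.
We may thus keep only the terms with
$t^{(k-1)}_{s,s+1}=t^{(k)}_{s,s+1}=0$ for all $s$.

For these terms the formula $c_{(s-1)k+i-1,j}:=t^{(i)}_{s,j}$, for $s\geq1$,
$0\leq i\leq k$ and $1\leq j\leq r$, consistently defines $c_{a,j}$ for
$a\geq-1$. Set $c_{a,j}:=\eta_j$ for $a\leq-2$, let $C_a:=\sum_jc_{a,j}$, and
define $g_a,h_a$ by \eqref{Eq_gh} with $\ell=\kappa$.
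Then the vectors $g^s,h^s$ of the $i$th factor are $g_a,h_a$ for
$a=(s-1)k+i-1$.
In a nonzero term we have $c_{-1,1}=c_{\kappa-1,2}=0$ and
$g_a,h_a\in\mathbb{N}_0^r$ for $a\geq0$, whence
\begin{equation}\label{Eq_vanish}
c_{a,j}=0\ \text{ for $a\geq(j-1)\kappa-1$},\qquad
c_{-1,j}=\eta_j\ \text{ for $j\geq2$}.
\end{equation}
Conversely, every family which satisfies \eqref{Eq_vanish} and has
$g_a,h_a\in\mathbb{N}_0^r$ for $a\geq0$ comes from exactly one term.
All these terms have the same sign, since
$\sum_{a\geq0}\abs{g_a}=C_{-1}=N-\eta_1$.

\subsubsection{Inverting $q$}
In \eqref{Eq_Tinv} we have $\abs{g^s}+\abs{h^s}=\abs{t_s}-\abs{t_{s+1}}$.
Thus \eqref{Eq_gamma2} gives
\[
\mathsf{T}^{-1}(t,t')\big|_{q\mapsto1/q}=q^{\binom{N-\abs{t_1}}{2}}
\prod_{s=1}^{r-1}(-1)^{\abs{g^s}}q^{\binom{\abs{h^s}}{2}}\gamma(h^s,g^s),
\]
and consequently
\begin{equation}\label{Eq_Xinv}
X_{-k}\big|_{q\mapsto1/q}=(-1)^{N-\eta_1}\sum_cq^{I(c)}
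\prod_{a\geq0}\prod_{j=1}^r\qbin{g_{a,j}+h_{a,j}}{g_{a,j}},
\end{equation}
where
\begin{align*}
I(c)&=\sum_{a=-1}^{\kappa-1}\binom{N-C_a}{2}
+\sum_{a\geq0}\bigg(\binom{C_a-C_{a+\kappa}}{2}+\sum_{j<i}g_{a,j}h_{a,i}\bigg)\\
&=\binom{\eta_1}{2}
+\sum_{a\in\Z}\bigg(\binom{C_a-C_{a+\kappa}}{2}+\sum_{j<i}g_{a,j}h_{a,i}\bigg).
\end{align*}
The second equality uses $g_{-1}=(\eta_1,0,\dots,0)$, $h_{-1,1}=0$ and
$N-C_{\kappa-1}=\eta_1+\abs{h_{-1}}$.

Now $d=\kappa r-1$. Set $c_n:=c_{a,j}$ for $n=(a+1)r-j+1$.
Then $n\in\Gamma$ if and only if $a\geq(j-1)\kappa-1$, so that
\eqref{Eq_vanish} describes the $\eta$-sequences.
For $n\geq0$ we have $c_{n-r}=c_{a-1,j}$, $c_{n+d}=c_{a+\kappa,j+1}$ and
\[
c_n+\dots+c_{n+d-1}=C_a+\dots+C_{a+\kappa-1}-\sum_{i>j}h_{a,i}.
\]
Hence the $q$-binomial coefficients in \eqref{Eq_Xinv} are those of
\eqref{Eq_HL}, and \eqref{Eq_pairs} gives
$I(c)=\binom{\eta_1}{2}+\kappa\binom{N}{2}-F(c)$.

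On the other hand, inverting $q$ sends $\varphi_{1-k}(e_n)$ to
$(-q)^n\varphi_k(e_n)$, and
\[
b_{\mu}(1/q)=(-1)^{\eta_1}
q^{\binom{\eta_1}{2}-\|\eta\|^2+\sum_j\eta_j\eta_{j+1}}b_{\mu}(q).
\]
The left-hand side of \eqref{Eq_Xinv} is therefore
\[
(-1)^{N-\eta_1}q^{\binom{\eta_1}{2}-n(\mu)+\sum_j\eta_j\eta_{j+1}}
b_{\mu}(q)\,\varphi_k\big(P_{\mu}(1/q)\big).
\]
In view of \eqref{Eq_exponent}, this proves \eqref{Eq_HL}. \qed

\subsection{Proof of Theorems~\ref{Thm_main} and \ref{Thm_bounded}}

For an $\eta$-sequence $c$, let $c^{[M]}$ be the $(\eta+(M^r))$-sequence
obtained by adding $M$ to every $c_n$ with $n\notin\Gamma$.

\begin{lemma}\label{Lem_shift}
We have $E(c^{[M]})=E(c)+k\big(M\abs{\eta}+\frac12rM^2\big)$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative in the direction of the indicator function
$\iota$ of the complement of $\Gamma$.
It suffices to show that $\dot E=k\abs{\eta}$.
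With $w_n:=\iota_n+\dots+\iota_{n+d-1}$,
\[
\dot F=\sum_{n\geq0}(\iota_{n-r}-\iota_n)(c_n+\dots+c_{n+d-1})
-\sum_{n\in G}(w_n-w_{n+r})c_n+\sum_{n=0}^{r-1}w_nc_{n-r}.
\]
Here $\iota_{n-r}-\iota_n$ is the indicator function of
$\{0,d,\dots,(r-1)d\}$.
So the first sum is $\sum_{n\in G}c_n$.
Moreover, $w_n-w_{n+r}=1$ for $n\in G$, since then $0<n+r\leq(r-1)d$.
The first two sums thus cancel.
For $0\leq n<r$, the elements of $\Gamma$ in $[n,n+d-1]$ are the multiples of
$r$ in this interval, together with $d$ if $n\geq1$.
For $\ep=1$ this gives $w_n=\kappa(r-1)$.
For $\ep=-1$ it gives $w_n=\kappa(r-1)-1$ for $n=0,1$, which correspond to
$\eta_1$ and $\eta_r$, and $w_n=\kappa(r-1)-2$ otherwise. Therefore
\[
\dot F=\kappa(r-1)\abs{\eta}
-\delta_{\ep,-1}\sum_{j=1}^{r-1}(\eta_j+\eta_{j+1}),
\]
and $\dot E=\big(\kappa r+1-\kappa(r-1)\big)\abs{\eta}=k\abs{\eta}$.
\end{proof}

Replace $(y,q)$ by $(y+(M^r),q^{\ep})$ in \eqref{Eq_S} and apply $\varphi_k$.
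By Theorem~\ref{Thm_HL} and Lemma~\ref{Lem_shift}, for every $y\in\Z^r$,
\begin{multline}\label{Eq_y}
\frac{q^{\frac{k}{2}\|y\|^2}}{(q)_{M+y_1}\cdots(q)_{M+y_r}}\\
=\sum_{\substack{\eta\in\mathcal{D}\\ \abs{\eta}=\abs{y}}}\sum_c
\frac{q^{E(c)}S_{\eta}(y;q^{\ep})}
{(q)_{\eta_1-\eta_2}\cdots(q)_{\eta_{r-1}-\eta_r}(q)_{M+\eta_r}}
\prod_{n\in G}\qbin{M_n+c_{n-r}-c_{n+d}}{c_{n-r}-c_n}.
\end{multline}
For $y$ and $\Delta$ as in \eqref{Eq_yDelta} we have
$2p\Delta=\|y+\rho\|^2-\|\la+\rho\|^2$, and so
\begin{equation}\label{Eq_split}
(kp+\ep)\Delta-k(y-\la|\rho)=\ep\Delta+\tfrac{k}{2}\big(\|y\|^2-\|\la\|^2\big).
\end{equation}
Multiply \eqref{Eq_y} by $\sgn(w)q^{\ep\Delta-\frac{k}{2}\|\la\|^2}$ and sum
over $w$ and $\beta$. Only finitely many terms are nonzero, and by
\eqref{Eq_K} the result is Theorem~\ref{Thm_bounded}.

Now let $M\to\infty$ in that theorem.
The exponent \eqref{Eq_split} tends to infinity with $\|\beta\|$, so the
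left-hand side tends coefficientwise to
$\chi^{r;p,kp+\ep}_{\la,(k-1)\rho}(q)/(q)_{\infty}$.
Each term on the right has nonnegative coefficients, which increase with $M$
to those of the corresponding term of \eqref{Eq_main} divided by
$(q)_{\infty}$.
Monotone convergence yields Theorem~\ref{Thm_main}. \qed

\begin{remark}
For $\ep=1$, the large-$M$ limit of \eqref{Eq_y} may be read as an
$\mathrm{A}_{r-1}$ conjugate Bailey pair in the sense of \cite{SW99,W04}.
The idea of combining such pairs with restricted Kostka polynomials comes
from those papers.
\end{remark}

\subsection{Proof of Theorem~\ref{Thm_A2}}

For $r=3$, the sums of Theorem~\ref{Thm_A2} are shorter than \eqref{Eq_main}.
We obtain them by feeding a new seed into the argument of \cite{W23}, which
needs two known identities.
For $y\in Q$ let
\[
\Phi_{n,m}(y):=\frac{1}{(q)_{n+m}^2}\prod_{i=1}^3\qbin{n+m}{n+y_i}.
\]
The $\mathrm{A}_2$ Bailey lemma of \cite{ASW99}, in the form used in
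\cite{W25}, states that
\begin{equation}\label{Eq_Bailey}
\sum_{n,m\geq0}\frac{q^{A(n,m)}}{(q)_{n_0-n}(q)_{m_0-m}}\,\Phi_{n,m}(y)
=q^{\frac12\|y\|^2}\Phi_{n_0,m_0}(y).
\end{equation}
By \cite[Lemma 7.2]{W23} with $\ell=0$ and $m_0\to\infty$, for integers
$z_1\leq\dots\leq z_{\kappa+1}$,
\begin{multline}\label{Eq_Heine}
\sum_{m_1,\dots,m_{\kappa}}\frac{1}{(q)_{m_{\kappa}+z_{\kappa+1}}}
\prod_{i=1}^{\kappa}\frac{q^{m_i(m_i+z_i)}}{(q)_{m_i-m_{i+1}}}\\
=\frac{1}{(q)_{\infty}}\sum_{m_1,\dots,m_{\kappa}}\prod_{i=1}^{\kappa}
q^{m_i(m_i+z_i)}\qbin{m_{i+1}+z_{i+1}-z_i}{m_i},
\end{multline}
where $m_{\kappa+1}:=0$.

Replace $y$ by $y+(n^3)$ in \eqref{Eq_S} and specialise the alphabet to
$1,q,\dots,q^{n+m-1}$.
By \cite[III.2, Example 1]{Macdonald95} this sends $P_{\mu}(q)$ to
$q^{n(\mu)}(q)_{n+m}/\big((q)_{n+m-\mu'_1}b_{\mu}(q)\big)$.
Writing $\mu'=(n^3)+\eta$ with $\eta=(u,v-u,-v)$, we get the case $\ep=1$ of
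\begin{equation}\label{Eq_seed}
q^{\frac12\|y\|^2}\prod_{i=1}^3\qbin{n+m}{n+y_i}
=\sum_{u,v}\frac{q^{\omega_{\ep}}(q)_{n+m}\,S_{\eta}(y;q^{\ep})}
{(q)_{m-u}(q)_{2u-v}(q)_{2v-u}(q)_{n-v}},
\end{equation}
where
\[
\omega_1:=A(u,v),\qquad\omega_{-1}:=m(2n-u)-nv+2u^2-3uv+2v^2.
\]
The case $\ep=-1$ follows by inverting $q$, since the product on the left is
palindromic of degree $3nm-\|y\|^2$, and the $q$-multinomial coefficient on
the right is palindromic of degree $nm+mu+nv-3u^2+4uv-3v^2$.
By \eqref{Eq_K} with $\la=0$, it follows that
\begin{align*}
\Psi_{n,m}&:=\sum_{w,\beta}\sgn(w)\,q^{\ep\Delta+\frac12\|y\|^2}\Phi_{n,m}(y)\\
&\hphantom{:}=\sum_{u,v}\frac{q^{\omega_{\ep}}K_{v,u}(q^{\ep})}
{(q)_{n+m}(q)_{m-u}(q)_{2u-v}(q)_{2v-u}(q)_{n-v}}.
\end{align*}
Apply \eqref{Eq_Bailey} to this $\kappa$ times and let $n_0,m_0\to\infty$,
again using monotone convergence. By \eqref{Eq_split},
\[
\frac{\chi^{3;p,kp+\ep}_{0,(k-1)\rho}(q)}{(q)_{\infty}}=
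\sum_{\substack{n_1,\dots,n_{\kappa}\geq0\\ m_1,\dots,m_{\kappa}\geq0}}
\frac{q^{\sum_{i=1}^{\kappa}A(n_i,m_i)}\,\Psi_{n_{\kappa},m_{\kappa}}}
{\prod_{i=1}^{\kappa-1}(q)_{n_i-n_{i+1}}(q)_{m_i-m_{i+1}}}.
\]
Fix $u,v$ and the $n_i$. We may assume that
$n_1\geq\dots\geq n_{\kappa}\geq v\geq u/2$.
Shift $m_i\mapsto m_i+u$ for all $i$, and note that
$A(n_i,m_i+u)=A(n_i,u)+m_i(m_i+2u-n_i)$.
The sum over the $m_i$ is then the left-hand side of \eqref{Eq_Heine} with
\[
z_i=2u-n_i\ \ (i<\kappa),\qquad
z_{\kappa}=\begin{cases}2u-n_{\kappa}&\text{if $\ep=1$},\\
n_{\kappa}+u&\text{if $\ep=-1$},\end{cases}\qquad
z_{\kappa+1}=n_{\kappa}+u.
\]
These integers are weakly increasing, so \eqref{Eq_Heine} applies, and the
factors $1/(q)_{\infty}$ cancel.
For $\ep=-1$ the last $q$-binomial coefficient forces $m_{\kappa}=0$, and
\[
A(n_{\kappa},u)+u(2n_{\kappa}-u)-n_{\kappa}v=n_{\kappa}(n_{\kappa}-v+u).
\]
Undoing the shift and renaming $(v,u)$ as $(n_k,m_k)$, we arrive at
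\eqref{Eq_A2plus} for $\ep=1$ and at \eqref{Eq_A2minus} for $\ep=-1$. \qed

\section{Towards the Andrews--Gordon identities for all minimal models}
\label{Sec_Open}

One would like a manifestly positive multisum in base $q$ for every character
of every model $W_r(p,p')$. We have not achieved this.
Our identities require $p'\equiv\pm1\pmod p$ and $\nu=(k-1)\rho$.
In particular, for $r=5$ and $r\geq7$ they include only some of the
identities of \cite{HLO}.

The congruence enters only through the seed.
If $p'=kp+j$, then \eqref{Eq_y} gives Theorem~\ref{Thm_bounded} with $kp+\ep$
replaced by $p'$ and $K^{(p)}_{\la\eta}(q^{\ep})$ replaced by
\[
\sum_{w\in S_r}\sum_{\beta\in Q}\sgn(w)\,q^{j\Delta}S_{\eta}(y;q^{\ep}).
\]
For $r=2$ and $0<\ep j<p$, sums of this kind are evaluated along the
continued fraction of $p/\abs{j}$, for instance by Burge's doubly-bounded
transformation \cite{Burge93}.
We do not know a positive analogue of that transformation for $r\geq3$.
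A natural first step is the problem, raised in \cite[Section 7.2]{W23}, of
bounding the row lengths in the $\mathrm{A}_2$ identities for cylindric
partitions.

\end{document}
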